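\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\alf}{\mathscr{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Bl}{\mathcal{B}}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}

\title[A Short Proof of the Krieger Theorem]{A Short Proof of the Krieger Theorem\\ on the Entropy of Toeplitz Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of F.~Krieger says that, over a countably infinite amenable residually finite group, Toeplitz configurations on $k$ letters take every entropy value in $[0,\log k)$. We give an elementary one-page proof: we partition the group into cosets and then colour these cosets greedily. The proof uses neither F{\o}lner tilings nor continuity of entropy. Independently, we give short proofs of the theorems of {\L}\k{a}cka and Straszak on the Weyl pseudometric, which concern entropy, invariant measures, minimal subsets and paths of Toeplitz configurations.
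\end{abstract}
\maketitle

\section{Introduction}
A configuration may repeat each of its symbols periodically and still contain many patterns. Let $G$ be a countable group and $\alf$ an alphabet with $k$ letters. A point $x\in\alf^G$ is a \emph{Toeplitz configuration} if $G$ is covered by cosets of finite index subgroups on each of which $x$ is constant. When $G$ has a F{\o}lner sequence $\{F_n\}_{n\in\N}$, the growth of the number of patterns is measured by the \emph{entropy}
\begin{equation}\label{eq:entropy}
h(x)=\lim_{n\to\infty}\frac{\log|\Bl_{F_n}(x)|}{|F_n|},\qquad\text{where }\Bl_F(x)=\big\{(x_{fg})_{f\in F}\,:\,g\in G\big\}.
\end{equation}
Toeplitz sequences go back to Jacobs and Keane \cite{JK}. Krieger \cite{Krieger} proved that if $G$ is infinite, amenable and residually finite, then each $t\in[0,\log k)$ is the entropy of a Toeplitz configuration.

Krieger argued by a direct construction. {\L}\k{a}cka and Straszak \cite{LS} found a second proof, with three ingredients: continuity of $h$ in the Weyl pseudometric, paths of Toeplitz configurations, and an example of nearly full entropy. The last two rest on a F{\o}lner sequence of fundamental domains, each tiling the next, supplied by Cortez and Petite \cite{CP}. Later Kucharski \cite{Kucharski} obtained a version for sofic entropy by an explicit induction, and Drewlo \cite{Drewlo} used paths to prescribe, for two letters, the maximal equicontinuous factor as well. We do not treat these two extensions.

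Our main aim is a simpler proof of the Krieger theorem (Theorem~\ref{thm:main}). Put $d=t/\log k$. Before choosing any letter, we partition $G$ into cosets whose densities add up to $1-d$. Every colouring of these cosets is a Toeplitz configuration of entropy at most $t$. The key observation is that, as long as only finitely many of them are coloured, any finite set $F$ has a translate meeting at least $d|F|$ uncoloured ones. So we can keep adding new patterns of shape $F$ until there are $k^{d|F|}$ of them, and the entropy is exactly $t$. This argument takes up Section~\ref{sec:krieger} and depends only on \eqref{eq:entropy} and Lemma~\ref{lem:cosets}. It needs no fundamental domains and no passage to subsequences. Amenability enters only in the upper bound.

The idea of obtaining entropy from a positive density of unfilled positions is classical, see Williams \cite{Williams}. The approximation of $d$ by fractions whose denominators are indices of subgroups also appears in \cite{Kucharski}. The closest relative of our construction is due to J\"ager, Lenz and Oertel \cite{JLO}. They fix a Cantor set of positive measure in $\mathbb R$, fill its gaps at random, and obtain model sets whose entropy attains the upper bound of Huck and Richard \cite{HR}. Our cosets play the part of their gaps. What we add is that for cosets a single average over a finite quotient of $G$, followed by a greedy choice, gives the exact lower bound.

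The results of \cite{LS} on the Weyl pseudometric, which extend work of Downarowicz and Iwanik \cite{DI}, are no longer needed for the Krieger theorem. Since they are of interest in themselves, we give them short proofs too. In Section~\ref{sec:weyl} the three continuity theorems are all read off from the orbit closure of a pair of points, without generic points, the pointwise ergodic theorem or syndetic sets. Section~\ref{sec:paths} deals with regular Toeplitz configurations and with paths.

\section{Notation and Setting}
We fix a countable amenable group $G$ with identity $e$ and write $\Fin(G)$ for the collection of its finite non-empty subsets. We also fix an arbitrary \emph{F{\o}lner sequence} $\{F_n\}_{n\in\N}\subset\Fin(G)$, so that $|gF_n\triangle F_n|/|F_n|\to0$ for each $g\in G$.

Let $G$ act by homeomorphisms on a compact metric space $(X,\rho)$ of diameter at most $1$. The \emph{Weyl pseudometric} is
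\[
D_W(x,y)=\limsup_{n\to\infty}\,\sup_{g\in G}\bar\rho_n(gx,gy),\qquad\text{where }\bar\rho_n(u,v)=\frac1{|F_n|}\sum_{f\in F_n}\rho(fu,fv).
\]
Convergence in $D_W$ is also known as \emph{quasi-uniform convergence}.

We attach three objects to the orbit closure $\overline{Gx}$. The first is the number $m(x)\in\N\cup\{\infty\}$ of its minimal subsets. The second is the set $\M_G(x)$ of invariant Borel probability measures carried by $\overline{Gx}$. Such sets are compared in the Hausdorff distance associated with the Prokhorov metric
\[
D_P(\mu,\nu)=\inf\{\eps>0\,:\,\mu(B)\le\nu(B^\eps)+\eps\text{ for all Borel }B\subset X\},
\]
where $B^\eps$ is the open $\eps$-neighbourhood of $B$.

The third is the topological entropy. A set is \emph{$(F,\eps)$-separated} if any two of its points $u\ne u'$ satisfy $\rho(fu,fu')>\eps$ for some $f\in F$. Let $s(x,F,\eps)$ be the largest size of such a subset of $\overline{Gx}$, and put
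\[
h_\eps(x)=\limsup_{n\to\infty}\frac{\log s(x,F_n,\eps)}{|F_n|},\qquad h(x)=\sup_{\eps>0}h_\eps(x).
\]
On $\alf^G$, with any compatible metric bounded by $1$, the group acts by $(gx)_f=x_{fg}$. In this case $h(x)$ is given by the standard formula \eqref{eq:entropy}, see \cite[Chapter 9]{KL}.

\section{Quasi-uniform Convergence and Orbit Closures}\label{sec:weyl}
For $x,y\in X$ let $Z\subset X\times X$ be the closure of $\{(gx,gy):g\in G\}$. It is compact and invariant, and its two projections are $\overline{Gx}$ and $\overline{Gy}$. As $\bar\rho_n$ is continuous,
\begin{equation}\label{eq:pair}
D_W(x,y)=\limsup_{n\to\infty}\,\max_{Z}\bar\rho_n.
\end{equation}
This is all that we need to know about $D_W$ in this section.

\subsection{Simplices of Measures}
We compare measures by joining them, as is usual for Ornstein's $\bar d$-distance (see \cite{Shields}).

\begin{thm}\label{thm:measures}
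The Hausdorff distance between $\M_G(x)$ and $\M_G(y)$ is at most $\sqrt{D_W(x,y)}$. In particular, $x\mapsto\M_G(x)$ is uniformly $D_W$-continuous.
\end{thm}

\begin{proof}
Let $\mu\in\M_G(x)$. The first marginals of probability measures on $Z$ form a compact set containing all finitely supported probability measures on $\overline{Gx}$. Hence $\mu$ is the first marginal of some probability measure $\lambda_0$ on $Z$. Let $\lambda$ be a limit point of the averages $|F_n|^{-1}\sum_{f\in F_n}f_*\lambda_0$. It is invariant by the F{\o}lner property. Its first marginal is $\mu$, and its second marginal $\nu$ belongs to $\M_G(y)$. By \eqref{eq:pair} we have $\int\rho\,d\lambda\le D_W(x,y)$.

If $\eps>\sqrt{D_W(x,y)}$, then $\lambda\{\rho\ge\eps\}<\eps$ by Markov's inequality, so $\mu(B)\le\nu(B^\eps)+\eps$ for every Borel set $B$. Thus $D_P(\mu,\nu)\le\sqrt{D_W(x,y)}$. The same argument applies with $x$ and $y$ exchanged.
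\end{proof}

\subsection{Topological Entropy}
As in \cite{DI,LS}, the point is that a small proportion of errors can be recorded at a small exponential cost.

\begin{lem}\label{lem:code}
Let $\eps>0$ and $\theta\in(0,1)$, and let $P\subset X$ be a finite $\eps$-dense set. If $D_W(x,y)<\theta\eps$, then
\[
h_{4\eps}(x)\le h_\eps(y)+\theta|P|+\theta\log(1/\theta).
\]
\end{lem}

\begin{proof}
By \eqref{eq:pair}, $\max_Z\bar\rho_n<\theta\eps$ for all large $n$. Fix such an $n$, put $F=F_n$, and let $S\subset\overline{Gy}$ be an $(F,\eps)$-separated set of size $s(y,F,\eps)$.

Given $u\in\overline{Gx}$, choose $v$ with $(u,v)\in Z$. By maximality of $S$ there is $w\in S$ with $\rho(fv,fw)\le\eps$ for all $f\in F$. Define a word $c\in(P\sqcup\{*\})^F$ by letting $c_f=*$ if $\rho(fu,fv)\le\eps$, and otherwise letting $c_f$ be a point of $P$ within $\eps$ of $fu$. The number $j(c)$ of letters other than $*$ is at most $\theta|F|$.

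If $u$ and $u'$ give the same pair $(w,c)$, then $\rho(fu,fu')\le4\eps$ for all $f\in F$. Hence $s(x,F,4\eps)\le W|S|$, where $W$ is the number of words with $j(c)\le\theta|F|$. Summing over all words, we get
\[
W\theta^{\theta|F|}\le\sum_c\theta^{j(c)}=(1+\theta|P|)^{|F|}\le\exp(\theta|P||F|).
\]
Now take logarithms, divide by $|F|$ and let $n\to\infty$.
\end{proof}

\begin{thm}\label{thm:entropy}
The function $h$ is lower semicontinuous on $(X,D_W)$. On $(\alf^G,D_W)$ it is uniformly continuous.
\end{thm}

\begin{proof}
For fixed $\eps$ and $P$, the error term in Lemma~\ref{lem:code} tends to $0$ with $\theta$. So $D_W(x,y_i)\to0$ implies $\liminf_i h(y_i)\ge h_{4\eps}(x)$ for every $\eps>0$, which is the first claim. On $\alf^G$ choose $\eps$ so that $u_e\ne v_e$ implies $\rho(u,v)>4\eps$. Then $s(x,F,4\eps)\ge|\Bl_F(x)|$, whence $h_{4\eps}=h$. The second claim follows by applying Lemma~\ref{lem:code} to $(x,y)$ and to $(y,x)$.
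\end{proof}

\subsection{Minimal Components}

\begin{thm}\label{thm:minimal}
If $\overline{Gx}$ contains minimal sets $M_1,\ldots,M_r$ whose pairwise distances exceed $2D_W(x,y)$, then $m(y)\ge r$. Consequently, $m$ is lower semicontinuous on $(X,D_W)$.
\end{thm}

\begin{proof}
Each set $Y_i=\{v:(u,v)\in Z\text{ for some }u\in M_i\}\subset\overline{Gy}$ is non-empty, compact and invariant, so it contains a minimal set. It remains to see that these sets are disjoint. If $v\in Y_i\cap Y_j$, choose $u\in M_i$ and $u'\in M_j$ with $(u,v),(u',v)\in Z$. For every $n$,
\[
\dist(M_i,M_j)\le\bar\rho_n(u,u')\le\bar\rho_n(u,v)+\bar\rho_n(u',v)\le2\max_Z\bar\rho_n,
\]
so $i=j$ by \eqref{eq:pair}. Semicontinuity follows because distinct minimal sets are at positive distance from each other.
\end{proof}

\section{Toeplitz Configurations}
From here on $G$ is also infinite\footnote{This is necessary for Theorems~\ref{thm:paths} and~\ref{thm:main}, since for a finite group $\alf^G$ is finite.} and residually finite. Fix any finite index normal subgroups $G=H_0\supset H_1\supset\ldots$ with trivial intersection, and put $N_n=|G:H_n|$. The elements of a given finite set lie in distinct cosets of $H_n$ once $n$ is large; in particular $N_n\to\infty$. We also fix an enumeration of $G$, so that every non-empty subset has a \emph{first} element.

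For a finite index normal subgroup $H$, let $\Per_H(x)$ be the union of those cosets of $H$ on which $x\in\alf^G$ is constant. Every finite index subgroup contains a normal one of finite index, so $x$ is Toeplitz exactly when the sets $\Per_H(x)$ cover $G$. It is \emph{Toeplitz with respect to $\{H_n\}$} if the sets $\Per_{H_n}(x)$ already do.

\subsection{Densities}
If $U$ is a union of $r$ cosets of a normal subgroup $H$ of finite index $N$, its \emph{density} is $D(U)=r/N$. For $F\in\Fin(G)$ the number $|Fg\cap U|$ then depends only on $gH$. We need two standard facts about it.

\begin{lem}\label{lem:cosets}
Let $U$ be as above.
\begin{enumerate}
\item[(a)] For every $F\in\Fin(G)$ there is $g\in G$ with $|Fg\cap U|\ge D(U)|F|$.
\item[(b)] One has $\max_{g\in G}|F_ng\cap U|/|F_n|\to D(U)$ as $n\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $f$ we have $fg\in U$ for exactly $r$ of the $N$ cosets $gH$. So the mean of $|Fg\cap U|$ over $G/H$ is $D(U)|F|$, which gives (a).

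For any two cosets $C$ and $aC$, the numbers $|F_n\cap C|=|aF_n\cap aC|$ and $|F_n\cap aC|$ differ by at most $|aF_n\triangle F_n|$. Hence $|F_n\cap C|/|F_n|\to1/N$ for each of the $N$ cosets. This gives (b), because $|F_ng\cap U|=|F_n\cap Ug^{-1}|$ and $Ug^{-1}$ is a union of $r$ cosets.
\end{proof}

\subsection{Regularity and Paths}\label{sec:paths}
A Toeplitz configuration $x$ is \emph{regular} if $\sup_H D(\Per_H(x))=1$, where $H$ runs over the finite index normal subgroups.\footnote{In \cite{LS} the supremum is taken along a skeleton. This is in particular a nested sequence of finite index subgroups $K_n$ such that, for each $g$, $x$ is constant on $K_ng$ for large $n$. The two suprema agree (cf.\ \cite[Section 4]{Drewlo}). For one inequality pass to normal cores. For the other, let $H$ be normal of finite index and note that $K_nH$ equals a fixed group $L$ for $n\ge n_0$. If $g\in\Per_H(x)$ and $l\in L$, then $K_nlg$ meets $Hg$ for every $n$, so $x_{lg}=x_g$. Thus $x$ is constant on $K_{n_0}g$.}

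\begin{lem}\label{lem:close}
For every $\eps>0$ there is $\eta>0$ such that $D_W(x,y)\le2\eps$ whenever $x,y\in\alf^G$ agree outside a union of cosets $U$ with $D(U)\le\eta$.
\end{lem}

\begin{proof}
Choose $K\in\Fin(G)$ so that configurations which agree on $K$ are within $\eps$ of each other. Then $\rho(gx,gy)\le\eps$ unless $g\in K^{-1}U$. Lemma~\ref{lem:cosets}(b) gives $D_W(x,y)\le\eps+|K|D(U)$, so $\eta=\eps/|K|$ works.
\end{proof}

\begin{cor}
The orbit closure of a regular Toeplitz configuration $x$ is minimal and uniquely ergodic, and $h(x)=0$.
\end{cor}

\begin{proof}
A Toeplitz configuration returns to each of its neighbourhoods along a finite index subgroup. It is therefore uniformly recurrent, and its orbit closure is minimal. Replacing $x$ by a fixed letter outside $\Per_H(x)$ gives a point with a finite orbit, hence with zero entropy and a single invariant measure. By Lemma~\ref{lem:close}, $x$ is a $D_W$-limit of such points. So $\M_G(x)$ has diameter $0$ by Theorem~\ref{thm:measures}, and $h(x)=0$ by Theorem~\ref{thm:entropy}.
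\end{proof}

Following \cite{DI,LS}, we join two configurations by switching from one to the other on a growing set. We take the sublevel sets of a single function.

\begin{thm}\label{thm:paths}
The Toeplitz configurations form a $D_W$-path-connected subset of $\alf^G$. So do the regular ones, and so do those which are Toeplitz with respect to $\{H_n\}$.
\end{thm}

\begin{proof}
We assign to each coset $C$ of $H_n$ an interval $I(C)$ of the form $[a,a+1/N_n)$. Start with $I(G)=[0,1)$. Cut $I(C)$ into equal parts and give them, from left to right, to the cosets of $H_{n+1}$ inside $C$, taken in the order of their first elements. Each $g$ is the first element of $gH_n$ for all large $n$. So the left endpoint of $I(gH_n)$ is eventually a constant $\tau(g)$, and $\tau(g)\in I(gH_n)$ for all $n$.

Given Toeplitz configurations $x,y$ and $t\in[0,1]$, put $z^t_g=y_g$ if $\tau(g)<t$, and $z^t_g=x_g$ otherwise. Then $z^0=x$ and $z^1=y$. For $s<t$ the points $z^s$ and $z^t$ agree outside the cosets of $H_n$ whose intervals meet $[s,t)$. These have total density at most $t-s+2/N_n$, and $n$ is arbitrary, so the path is continuous by Lemma~\ref{lem:close}.

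For fixed $g$ and $t$ and large $n$, the interval $I(gH_n)=[\tau(g),\tau(g)+1/N_n)$ lies in $[0,t)$ or in $[t,1)$. Then $z^t$ coincides on $gH_n$ with $y$ or with $x$. Hence $z^t$ is Toeplitz, and it is Toeplitz with respect to $\{H_n\}$ if $x$ and $y$ are. Finally, for any $n$ at most one coset of $H_n$ has $t$ in the interior of its interval. If $H\subset H_n$, then outside that coset $\Per_H(z^t)$ contains $\Per_H(x)\cap\Per_H(y)$. So $z^t$ is regular if $x$ and $y$ are.
\end{proof}

\subsection{A Direct Proof of the Krieger Theorem}\label{sec:krieger}
Of the preceding results we use only Lemma~\ref{lem:cosets}.

\begin{thm}[Krieger \cite{Krieger}]\label{thm:main}
Suppose that $G$ is countably infinite, amenable and residually finite, that $|\alf|=k$ and that $0\le t<\log k$. Then some Toeplitz configuration $x\in\alf^G$ has $h(x)=t$. It can be chosen Toeplitz with respect to the given sequence $\{H_n\}$.
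\end{thm}

\begin{proof}
\emph{The partition.} Put $d=t/\log k$ and let $d_n$ be the least multiple of $1/N_n$ strictly greater than $d$. Since $N_{n-1}$ divides $N_n$, we have $1=d_0\ge d_1\ge\ldots$. Moreover $d_n\to d$, so $d_n<d_{n-1}$ infinitely often.

Let $U_0=G$. Obtain $U_n$ from $U_{n-1}$ by removing $(d_{n-1}-d_n)N_n$ cosets of $H_n$, so that $D(U_n)=d_n$. Whenever this number is positive, include the coset of the first element of $U_{n-1}$. Every element of $G$ is then removed at some step. Thus the removed cosets, which we call \emph{cells}, partition $G$. A cell removed by step $n$ is a union of cosets of $H_n$. Every other cell lies in $U_n$ and within a single coset of $H_n$.

Colouring each cell with a letter of $\alf$ defines a configuration $x$, which is Toeplitz with respect to $\{H_n\}$.

\smallskip
\emph{Every colouring has $h(x)\le t$.} Fix $n$. Outside $U_n$ the configuration $x$ is constant on cosets of $H_n$. So the pattern $(x_{fg})_{f\in F}$ is determined by the coset $gH_n$ and by the letters at the points of $Fg\cap U_n$. Therefore
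\[
|\Bl_F(x)|\le N_n\cdot k^{\max_g|Fg\cap U_n|}\quad\text{for every }F\in\Fin(G).
\]
Letting $F$ run through the F{\o}lner sequence, we get $h(x)\le d_n\log k$ from Lemma~\ref{lem:cosets}(b). As $n$ is arbitrary, $h(x)\le t$.

\smallskip
\emph{Some colouring has $h(x)\ge t$.} Let $F\in\Fin(G)$. Suppose that finitely many cells have been coloured, and that the fully coloured translates $Fg$ show fewer than $k^{d|F|}$ patterns. We claim that a new pattern can be added by colouring finitely many more cells.

Take $n$ so large that no coloured cell meets $U_n$ and the elements of $F$ lie in distinct cosets of $H_n$. By Lemma~\ref{lem:cosets}(a) there is $g$ with $|Fg\cap U_n|\ge d|F|$. The points of $Fg\cap U_n$ lie in distinct cosets of the normal subgroup $H_n$, and hence in distinct uncoloured cells. So the colourings of the uncoloured cells meeting $Fg$ produce at least $k^{d|F|}$ different patterns on $Fg$. One of them is new, which proves the claim.

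After finitely many such steps there are at least $k^{d|F|}$ patterns of shape $F$, and still only finitely many coloured cells. Do this for each member of the countable family $\Fin(G)$ in turn, and then colour any remaining cells arbitrarily. No colour is ever changed, so $|\Bl_F(x)|\ge k^{d|F|}$ for every $F\in\Fin(G)$. By \eqref{eq:entropy}, $h(x)\ge d\log k=t$.
\end{proof}

\begin{rem}
In the product space of all colourings of the cells, the condition $|\Bl_F(x)|\ge k^{d|F|}$ is open, and the last part of the proof shows that it is dense. Hence the colourings of entropy exactly $t$ form a residual set.
\end{rem}

\end{document}
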